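\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ww}{\mathfrak{w}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spn}{span}
\newcommand{\hGr}{\widehat{\Gr}}
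\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Tree webs in every rank and the Fomin--Pylyavskyy conjecture]{Tree webs in every rank and a counterexample to the Fomin--Pylyavskyy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin and Pylyavskyy conjectured that an indecomposable non-elliptic $\SL_3$ web invariant is a cluster or frozen variable exactly when it can also be written as a tree diagram. They proved that a diagram which is at once planar and a tree gives such a variable, and Li, Wang and Williams recently extended this result to $\Gr(4,n)$. We prove it for $\Gr(k,n)$ for every $k$. More generally, we show that the invariant of any planar forest, with boundary vertices of arbitrary degree, is zero or a cluster monomial. We then show that it is not enough for an invariant to have one planar diagram and another tree diagram: for every $n\ge 10$ there is an irreducible non-elliptic web invariant for $\Gr(3,n)$ which is given by a tree diagram and is not a cluster variable. The conjecture is therefore false as stated. The first proof uses Demazure weaves, and the second uses an inequality on the positive Grassmannian.
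\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The homogeneous coordinate ring of the Grassmannian $\Gr(k,n)$ is a cluster algebra \cite{FZ02,Sco06}. Its cluster variables are produced by a recursion, and once there are infinitely many of them it is hard to tell whether a given polynomial in the Pl\"ucker coordinates is one.

For $k=3$, Fomin and Pylyavskyy proposed an answer in terms of tensor diagrams. The non-elliptic webs of Kuperberg \cite{Kup96} give a basis of the coordinate ring, whose elements are called \emph{web invariants}. They conjectured that a web invariant is a cluster monomial if and only if it is also the invariant of a forest diagram, possibly with crossings \cite[Conjecture 10.1]{FP16}, \cite[Conjecture 21]{FP14}. They also conjectured that all cluster variables are web invariants. The cluster and frozen variables would then be the indecomposable web invariants that are \emph{arborizable}, that is, given by a tree diagram. They proved that one obtains a cluster or frozen variable when a single diagram, with univalent boundary vertices, is both planar and a tree \cite[Corollary 8.10]{FP16}.

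Later work supported the conjecture. Fraser \cite{Fra20} showed that the cluster variables of $\Gr(3,9)$ and $\Gr(4,8)$ are arborizable web invariants, and \cite{BCG} gave enumerative evidence in Pl\"ucker degree four. Li, Wang and Williams \cite{LWW} then extended the theorem on planar trees to $\Gr(4,n)$. They build each tree from four local patterns and realize each pattern by a cluster quasihomomorphism, using the promotion maps of \cite{EPSTW} together with a new one. They also announce that their methods apply more widely.

Our first result removes both the bound on $k$ and the condition on the boundary vertices. A \emph{forest web} is a planar diagram all of whose cycles pass through the boundary. A \emph{tree web} is a planar tree whose boundary vertices have degree at most one.

\begin{introtheorem}[Theorem \ref{thm:forest} and Corollary \ref{cor:tree}]
Let $2\le k\le n$. If $D$ is an $\SL_k$ forest web for $\Gr(k,n)$, then $[D]$ is zero or, up to sign, a cluster monomial in $\C[\hGr(k,n)]$. If $D$ is a tree web, then $[D]$ is, up to sign, a cluster or frozen variable. Tree webs that can be drawn together without crossings give compatible variables.
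\end{introtheorem}

To our knowledge the statement about forest webs is new even for $k=3$. It is natural to ask next whether the planar diagram and the tree diagram may be different, as the conjecture predicts. They may not.

\begin{introtheorem}[Theorem \ref{thm:counter}]
For every $n\ge 10$, the ring $\C[\hGr(3,n)]$ contains an irreducible web invariant of Pl\"ucker degree six which is given by a tree diagram, but which is not a cluster or frozen variable, nor any cluster monomial. For $n=9$ there is a web invariant which is given by a tree diagram and is not a cluster monomial.
\end{introtheorem}

This disproves the ``if'' direction of \cite[Conjecture 10.1]{FP16}. We do not decide whether every cluster variable is an arborizable web invariant. Nor do we decide the variant of the conjecture in which the tree must be produced by the arborization algorithm of \cite{FP16}; see Remark \ref{rem:algorithm}.

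The proof of the first theorem uses no quasihomomorphisms. We show instead that $[D]$ has no zeros on a suitable cluster torus. The torus comes from a Demazure weave \cite{CZ22,CGGS24}, and our main external input is the cluster structure on braid varieties of Casals, Gorsky, Gorsky, Le, Shen and Simental \cite{CGGLSS}. Weaves were applied to positroid varieties in \cite{CLSW}. They were applied to mixed Grassmannians by Fu \cite{Fu25}, whose cluster variables are likewise iterated joins and meets.

\section{Background on Grassmannians, tensor invariants, and webs}

\subsection{Grassmannians}
Fix $2\le k\le n$ and let $V=\C^k$. We write $[a]=\{1,\dots,a\}$ and $[a,b]=\{a,\dots,b\}$. The coordinate ring $\C[\hGr(k,n)]$ of the affine cone over the Grassmannian is the ring $\C[V^n]^{\SL(V)}$ of invariant polynomials in $n$ vectors $v_1,\dots,v_n$. It is generated by the Pl\"ucker coordinates $P_J=\det(v_j: j\in J)$. The $n$ coordinates indexed by cyclic intervals are \emph{frozen}, and $\hGr(k,n)^\circ$ is the open set where they are all nonzero. The \emph{positive Grassmannian} consists of the real points at which every $P_J$ is positive.

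\subsection{Joins and meets}
The determinant identifies $\Lambda^kV$ with $\C$ and $\Lambda^aV^*$ with $\Lambda^{k-a}V$. The \emph{join} of two multivectors is their wedge product $\xi\wedge\eta$. Their \emph{meet} $\xi*\eta$ is their wedge product in $\Lambda V^*$. For $\xi\in\Lambda^aV$ and $\eta\in\Lambda^bV$ with $0<a,b<k$, put
\[
\xi\diamond\eta=\begin{cases}\xi\wedge\eta&\text{if }a+b\le k,\\ \xi*\eta&\text{if }a+b>k.\end{cases}
\]
This is the mixed wedge of \cite{Fu25}. It is a scalar when $a+b=k$.

A nonzero decomposable multivector \emph{represents} the span of its factors. Suppose $\xi$ and $\eta$ represent $A$ and $B$. Then $\xi\diamond\eta\ne0$ if and only if $A$ and $B$ are \emph{transverse}, meaning that $\dim(A\cap B)=\max(0,a+b-k)$. In that case $\xi\diamond\eta$ represents $A+B$ if $a+b<k$, and represents $A\cap B$ if $a+b>k$. All of this holds over any field.

\subsection{$\SL_k$ tensor diagrams and webs}
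We use the conventions of \cite{FLL19}.

\begin{definition}
An \emph{$\SL_k$ tensor diagram} for $\Gr(k,n)$ is a finite bipartite graph $D$ drawn in a disk, with $n$ black boundary vertices labeled clockwise. Each edge has a multiplicity in $[k-1]$. The multiplicities at each internal vertex add up to $k$, and edges at boundary vertices have multiplicity $1$. A boundary vertex may have any degree. A diagram without crossings is a \emph{web}.
\end{definition}

An edge of multiplicity $a$ stands for the pairing of $\Lambda^aV$ with $\Lambda^aV^*$. The boundary vertex $j$ supplies $v_j$ to each of its edges. An internal white vertex is the wedge product $\Lambda^{a_1}V\otimes\dots\otimes\Lambda^{a_r}V\to\Lambda^kV=\C$, and an internal black vertex is the same map for $V^*$. Contracting these tensors gives $[D]\in\C[\hGr(k,n)]$, a polynomial with integer coefficients. Reordering the edges at a vertex changes at most the sign of $[D]$.

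\begin{definition}
The \emph{unclasping} of $D$ replaces each boundary vertex of degree $d\ge0$ by $d$ consecutive univalent vertices, called \emph{legs}. We call $D$ a \emph{forest diagram} if its unclasping is a forest, and a \emph{tree diagram} if its unclasping is a tree. A \emph{forest web} is a forest diagram without crossings. A \emph{tree web} is a tree diagram without crossings whose boundary vertices have degree at most $1$.
\end{definition}

For $k=3,4$ our tree webs include those of \cite{LWW}. For $k=3$, a web is \emph{non-elliptic} if all multiplicities are $1$, there are no multiple edges, and there is no $4$-cycle of internal vertices. A \emph{web invariant} is the invariant of a non-elliptic web. It is \emph{indecomposable} if it is not a product of two nonconstant web invariants.

\section{Background on cluster algebras and weaves}

\subsection{Cluster tori}
We refer to \cite{FWZ} for seeds and mutation. A seed $\Sigma$ consists of a quiver and an extended cluster $(x_1,\dots,x_s)$ of mutable and frozen variables. Mutation at a mutable vertex $i$ replaces $x_i$ by $x_i'=E_i/x_i$, where $E_i$ is a sum of two coprime monomials in the other variables. A \emph{cluster monomial} is a monomial, with nonnegative exponents, in one extended cluster. Variables are \emph{compatible} if they lie in a common extended cluster.

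Let $\A$ be the cluster algebra with its frozen variables inverted, and let $\Lc_\Sigma=\C[x_1^{\pm1},\dots,x_s^{\pm1}]$. By the Laurent phenomenon, every cluster variable lies in $\Lc_\Sigma$, with integer coefficients and with no frozen variable in its denominator \cite[Theorems 3.3.1 and 3.3.6]{FWZ}. Hence the open set $T_\Sigma\subset\Spec\A$ where $x_1\cdots x_s\ne0$ is a torus with coordinate ring $\Lc_\Sigma$. We call it a \emph{cluster torus}.

An isolated mutable vertex stays isolated under mutation, and its variable is a unit. Declaring it frozen changes neither $\A$ nor the cluster tori. We therefore assume that there are no such vertices, so that the two monomials in each $E_i$ are distinct. The next two lemmas are elementary and presumably known to experts.

\begin{lemma}\label{lem:monomial}
If $f\in\A$ has no zeros on $T_\Sigma$, then $f=c\prod_j x_j^{m_j}$, where $c\in\C^*$ and $m_i\ge0$ for every mutable $i$.
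\end{lemma}

\begin{proof}
A unit of $\Lc_\Sigma$ has the form $c\prod_j x_j^{m_j}$. Substitute $x_i=E_i/x_i'$. Since $f\in\Lc_{\mu_i\Sigma}$ and $E_i$ is not a unit of that ring, we get $m_i\ge0$.
\end{proof}

\begin{lemma}\label{lem:share}
If two cluster structures on the same ring $\A$ have one cluster torus in common, then they have the same cluster tori.
\end{lemma}

\begin{proof}
Let $\Sigma$ and $\bar\Sigma$ be seeds of the two structures with the same torus. By Lemma \ref{lem:monomial}, the units of $\A$ are the scalar multiples of Laurent monomials in the frozen variables. Modulo these units, the elements of $\A$ without zeros on $T_\Sigma$ form the free commutative monoid on the mutable variables. Both statements also hold for $\bar\Sigma$. After renumbering, $\bar x_i/x_i$ is therefore a unit of $\A$ for each mutable $i$.

Fix a mutable $i$. The ring $C=\C[x_j^{\pm1}:j\ne i]$ and the module $Cx_i^{-1}$ are then the same for both seeds. An element $c/x_i=cx_i'/E_i$ with $c\in C$ lies in $\Lc_{\mu_i\Sigma}=C[(x_i')^{\pm1}]$ only if $E_i$ divides $c$. So the $C$-module generated by $\A\cap Cx_i^{-1}$ is $Cx_i'$, and for the same reason it is $C\bar x_i'$. Thus $\mu_i\Sigma$ and $\mu_i\bar\Sigma$ have the same torus. Now induct on the number of mutations.
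\end{proof}

\subsection{The cluster structure on the Grassmannian}

\begin{theorem}[\cite{Sco06}; see also {\cite[Section 6.7]{FWZ}}]
The ring $\C[\hGr(k,n)^\circ]$ is a cluster algebra whose cluster and frozen variables generate $\C[\hGr(k,n)]$ and include all Pl\"ucker coordinates. The extended cluster of the \emph{rectangles seed} consists of the frozen Pl\"ucker coordinates together with
\begin{equation}\label{eq:rect}
P_{[j,\,j+a-1]\,\cup\,[n-k+a+1,\,n]},\qquad 1\le a\le k-1,\quad 1\le j\le n-k+1 .
\end{equation}
\end{theorem}

We need one sufficient and one necessary condition for being a cluster monomial.

\begin{lemma}\label{lem:sufficient}
Let $f\in\C[\hGr(k,n)]$ be a polynomial in the entries of $v_1,\dots,v_n$ which has integer coefficients and is nonzero modulo every prime. If $f$ has no zeros on a cluster torus $T_\Sigma$, then $f$ or $-f$ is a cluster monomial of $\Sigma$.
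\end{lemma}

\begin{proof}
Lemma \ref{lem:monomial} gives $f=c\prod_jx_j^{m_j}$. The frozen exponents are also nonnegative, because $f$ is a polynomial in cluster and frozen variables. Both $f$ and the $x_j$ are defined over $\Q$, so $c\in\Q$.

Fix a prime $p$, and extend the $p$-adic valuation to rational functions in the entries by taking contents of polynomials. We claim that the members of any extended cluster have valuation $0$, and that their residues are algebraically independent over $\F_p$. For the rectangles seed, every Pl\"ucker coordinate is an integer Laurent polynomial in these $k(n-k)+1$ elements, and this number is the dimension of $\hGr(k,n)$ over $\F_p$. So the claim holds there. If it holds for one seed, then each $E_i$ has nonzero residue, so it holds for the adjacent seeds. Thus $c$ has valuation $0$ at every prime, and $c=\pm1$.
\end{proof}

\begin{lemma}\label{lem:necessary}
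Let $x$ be a cluster monomial and let $\phi\in\C[\hGr(k,n)]$. If $\phi/x$ is bounded on the positive Grassmannian, then it is constant.
\end{lemma}

\begin{proof}
Write $\phi/x$ as a Laurent polynomial in an extended cluster of which $x$ is a monomial. Each Pl\"ucker coordinate is a subtraction-free expression in that cluster. Hence every choice of positive values for the $x_j$ is a point of the positive Grassmannian.

If the Laurent polynomial has a nonzero exponent $\lambda$, choose a generic $\theta\in\R^s$ with $\theta\cdot\lambda>0$. Along $x_j=t^{\theta_j}$ with $t\to\infty$, a single term dominates and is unbounded.
\end{proof}

\subsection{Galleries and Demazure weaves}
Write $F^a$ for the $a$-dimensional subspace of a complete flag $F$. Let $\beta=s_{i_1}\cdots s_{i_\ell}$ be a word in the simple transpositions of $S_k$. A \emph{gallery of type $\beta$} is a sequence of flags $F_0,\dots,F_\ell$ such that $F_{t-1}$ and $F_t$ differ exactly in dimension $i_t$.

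Given a basis $e_1,\dots,e_k$ and $u\in S_k$, let $F(u)$ be the flag with $F(u)^a=\spn(e_{u(1)},\dots,e_{u(a)})$. We use a standard consequence of the Bruhat decomposition. A gallery of reduced type is determined by its two ends, and in a basis adapted to both ends it is given by
\begin{equation}\label{eq:reduced}
F_t=F(s_{i_1}\cdots s_{i_t}),\qquad 0\le t\le \ell.
\end{equation}

\begin{definition}
A \emph{Demazure weave} $\ww$ on $\beta$ is a sequence of moves
\[
s_is_j\to s_js_i\ \ (|i-j|>1),\qquad s_is_js_i\to s_js_is_j\ \ (|i-j|=1),\qquad s_is_i\to s_i
\]
which ends at a reduced word. Moves of the first two kinds are \emph{braid moves}. They carry a gallery to the unique gallery of the new type which has the same flags outside the affected subword, including at its two ends. A move of the third kind replaces three flags $F,F',F''$ by $F,F''$, and is defined when $F\ne F''$. A gallery is \emph{$\ww$-generic} if it can be carried through all the moves of $\ww$.
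\end{definition}

By Tits' theorem, every word admits a Demazure weave, and any two reduced words for one permutation are related by braid moves \cite[Theorem 3.3.1]{BB05}. Over any field there is a $\ww$-generic gallery. Indeed, start from a gallery of the final type and undo the moves, which is possible because a projective line has at least three points.

Suppose that $\beta$ contains a reduced word for the longest permutation $w_0$. The \emph{braid variety} $X(\beta)$ is the affine variety of galleries of type $\beta$ in $V$ that run from the standard flag to the opposite standard flag.

\begin{theorem}[{\cite[Theorem 1.1 and Sections 4--5]{CGGLSS}}; see also {\cite[Theorem 2]{Cas26}}]\label{thm:weave}
The ring $\C[X(\beta)]$ is a cluster algebra with inverted frozen variables. For every Demazure weave $\ww$ on $\beta$, the $\ww$-generic galleries in $X(\beta)$ form a cluster torus $T_\ww$ of this one cluster structure.
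\end{theorem}

\section{Every nonzero $\Gr(k,n)$ forest web represents a cluster monomial}

In this section we prove the first theorem of the introduction. The idea is as follows. A forest web can be evaluated by repeatedly taking the join or meet of two neighboring subspaces. We place these subspaces along a gallery. Once the part of the gallery between two neighbors has been shortened to a reduced one, their relative position is known, and their join or meet can be made to appear in the gallery itself. Repeating this step produces a weave, and $[D]$ has no zeros on its torus.

\subsection{Every forest web can be evaluated by contracting neighbors}

\begin{definition}
Consider a list $(\xi_1,\dots,\xi_m)$ of multivectors of degrees $a_1,\dots,a_m\in[k-1]$. A \emph{contraction} replaces two consecutive entries by $\xi_j\diamond\xi_{j+1}$. If this is a scalar, it is recorded and removed from the list. A \emph{contraction scheme} for $(a_1,\dots,a_m)$ is a sequence of contractions that empties the list. Its value $\Phi(\xi_1,\dots,\xi_m)$ is the product of the recorded scalars.
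\end{definition}

\begin{lemma}\label{lem:scheme}
Let $D$ be a forest web whose legs, read clockwise, come from the boundary vertices $i_1\le\dots\le i_m$. Then $[D]=\pm\Phi(v_{i_1},\dots,v_{i_m})$ for some contraction scheme $\Phi$.
\end{lemma}

\begin{proof}
Internal vertices have at least two edges, so the leaves of the unclasping are its legs. The components divide the legs into a noncrossing partition of $[m]$. Hence the legs of some component form an interval.

Direct this component toward its last leg. Each edge then carries a multivector whose degree is in $[k-1]$. A white vertex outputs the join of its inputs, and a black vertex outputs their meet. We compute these two inputs at a time. Each partial join has degree less than $k$ and each partial meet has positive degree, so each step is an instance of $\diamond$. By planarity, the legs behind any edge form an interval, so each step can be taken between consecutive entries. The final step pairs a multivector of degree $k-1$ with the last leg. Now delete the component and repeat.
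\end{proof}

\begin{example}
Let $k=5$, and abbreviate $v_i\wedge\dots\wedge v_j$ to $v_{[i,j]}$. The expression
\[
\Bigl(\bigl(v_1\wedge(v_{[2,5]}*v_{[6,8]})\bigr)*v_{[9,12]}\Bigr)\wedge v_{[13,15]}
\]
is the invariant of a tree web. Corollary \ref{cor:tree} will show that it is, up to sign, a cluster variable for $\Gr(5,15)$.
\end{example}

\begin{lemma}\label{lem:irreducible}
If $D$ is a tree web, then $[D]$ is a nonzero irreducible polynomial.
\end{lemma}

\begin{proof}
We claim that each multivector computed before the final step above is nonzero outside a set of codimension at least $2$. This is clear for the $v_i$.

Suppose it holds for $\xi$ and $\eta$, of degrees $a$ and $b$ with $a+b\ne k$. They depend on disjoint sets of vectors. Where both are nonzero, they define a map to $\Gr(a,k)\times\Gr(b,k)$ which is equivariant for $\SL(V)\times\SL(V)$. This group is transitive on the target, so all fibers are isomorphic. The non-transverse pairs have codimension $|a+b-k|+1\ge2$, which proves the claim for $\xi\diamond\eta$.

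Thus $[D]$ is a nonzero linear form in its last vector, and the coefficients of this form have no common factor.
\end{proof}

\subsection{Contractions correspond to weave moves}

\begin{lemma}\label{lem:prefix}
Let $w\in S_k$, $I=[a]$ and $J=w([b])$, and let $S$ be $I\cup J$ or $I\cap J$. There is a permutation $u$ with $u([\,|S|\,])=S$ such that some reduced word for $w$ begins with a reduced word for $u$.
\end{lemma}

\begin{proof}
In the one-line notation of $w$, move the entries of $S$ to the front, keeping the relative order within $S$ and within its complement. Call the result $u$. By the description of the weak order through inversions \cite[Proposition 3.1.3]{BB05}, it suffices to show that if $x<y$ and $y$ precedes $x$ in $u$, then $y$ precedes $x$ in $w$.

This is clear unless $y\in S$ and $x\notin S$. If $S=I\cup J$, then $x\notin I$, hence $y\notin I$. If $S=I\cap J$, then $y\in I$, hence $x\in I$. In both cases it follows that $y\in J$ and $x\notin J$. So $y$ precedes $x$ in $w$.
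\end{proof}

Fix a word $\beta$ of length $\ell$, \emph{marks} $0\le t_1\le\dots\le t_m\le\ell$, and a contraction scheme $\Phi$ for $(a_1,\dots,a_m)$. We evaluate $\Phi$ on a gallery of type $\beta$ by choosing multivectors that represent $F_{t_1}^{a_1},\dots,F_{t_m}^{a_m}$. Whether the value is zero does not depend on these choices.

\begin{proposition}\label{prop:weave}
There is a Demazure weave $\ww$ on $\beta$ for which one of the following holds:
\begin{enumerate}
\item[(a)] over every field, $\Phi$ is zero on every $\ww$-generic gallery;
\item[(b)] over every field, $\Phi$ is nonzero on every $\ww$-generic gallery.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $m$. For $m=0$ we have $\Phi=1$, and any weave will do.

Otherwise, let the first contraction involve the entries $j$ and $j+1$, and put $a=a_j$ and $b=a_{j+1}$. Begin $\ww$ with moves that turn the subword between the marks $t_j$ and $t_{j+1}$ into a reduced word, say for $w\in S_k$. No mark lies strictly inside this subword, so all marked flags survive unchanged.

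Take any gallery that can be carried through these moves. By \eqref{eq:reduced}, there is a basis in which the two marked flags are $F(\mathrm{id})$ and $F(w)$. The two subspaces to be contracted are then spanned by the basis vectors indexed by $I=[a]$ and by $J=w([b])$. Whether they are transverse depends only on $w$, $a$ and $b$, and not on the gallery or the field. There are three cases.

If they are not transverse, finish $\ww$ in any way. Then (a) holds.

If they are transverse and $a+b=k$, the contraction records a nonzero scalar. Delete the two marks.

If they are transverse and $a+b\ne k$, the contraction represents the span of the basis vectors indexed by $S$, where $S=I\cup J$ for $a+b<k$ and $S=I\cap J$ for $a+b>k$. Let $u$ be as in Lemma \ref{lem:prefix}. Continue $\ww$ with braid moves so that the reduced word for $w$ begins with a reduced word for $u$. By \eqref{eq:reduced} the gallery now passes through $F(u)$, and the contraction represents $F(u)^{|S|}$. Replace the two marks by one mark at this flag. The marks remain weakly increasing.

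In the last two cases, finish $\ww$ by applying the inductive hypothesis to the new word, the new marks, and the remaining contractions.
\end{proof}

\subsection{Demazure weaves give cluster tori of the Grassmannian}
The following comparison is of the kind made in \cite{SW21,CLSW}. We prove the exact form that we need. From now on, let
\[
\beta=(s_1s_2\cdots s_{k-1})^{n-k}\,\Delta,\qquad \Delta=(s_1\cdots s_{k-1})(s_1\cdots s_{k-2})\cdots(s_1).
\]
Here $\Delta$ is a reduced word for $w_0$. We call the $n-1$ parenthesized factors of $\beta$ its \emph{blocks}.

Suppose that $v=(v_1,\dots,v_n)$ satisfies $P_{[j,j+k-1]}\ne0$ for $1\le j\le n-k+1$. We define a gallery $\Gamma(v)$ of type $\beta$. Describe flags by ordered bases, and let $s_i$ exchange the entries $i$ and $i+1$. Start from $(v_1,\dots,v_k)$. For $j\le n-k$, the $j$th block takes $(v_j,\dots,v_{j+k-1})$ to $(v_{j+1},\dots,v_{j+k-1},v_j)$. Replacing the last entry by $v_{j+k}$ does not change the flag, and we continue from there. Finally, $\Delta$ takes $(v_{n-k+1},\dots,v_n)$ to $(v_n,\dots,v_{n-k+1})$. Note that
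\begin{equation}\label{eq:lines}
\text{$v_j$ spans the line of the flag reached after $j-1$ blocks, for each $j\in[n]$.}
\end{equation}

\begin{lemma}\label{lem:gallery}
Over any field, every gallery of type $\beta$ equals $\Gamma(v)$ for some $v$, which is unique up to rescaling the $v_j$. Its two ends are opposite if and only if all frozen Pl\"ucker coordinates of $v$ are nonzero.
\end{lemma}

\begin{proof}
The part of type $\Delta$ is determined by its ends. They are opposite flags, which amounts to a choice of $k$ independent lines $\spn(v_{n-k+1}),\dots,\spn(v_n)$.

If a block $s_1\cdots s_{k-1}$ leads from $F$ to $G$, then $G^a\subset F^{a+1}$ and $G^a\ne F^a$ for $1\le a\le k-1$. By induction on $a$, we get $F^{a+1}=F^1\oplus G^a$. So, working backward, each earlier block is determined by one new line, which must lie outside $G^{k-1}$.

The ends of $\Gamma(v)$ are opposite exactly when $P_{[a]\cup[n-k+a+1,n]}\ne0$ for $1\le a\le k-1$. These are the remaining frozen coordinates.
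\end{proof}

\begin{proposition}\label{prop:torus}
For every Demazure weave $\ww$ on $\beta$, the set of $v\in\hGr(k,n)^\circ$ for which $\Gamma(v)$ is $\ww$-generic is a cluster torus of the Grassmannian.
\end{proposition}

\begin{proof}
If the frozen coordinates of $v$ are nonzero, there is a unique $g\in\GL(V)$ such that $(gv_1\mid\dots\mid gv_k)$ is upper unitriangular and $g\Gamma(v)$ ends at the opposite standard flag. This defines a map
\[
\hGr(k,n)^\circ\longrightarrow X(\beta)\times(\C^*)^{n-k+1},\qquad
v\longmapsto\Bigl(g\Gamma(v),\ \bigl(P_{[j,j+k-1]}\bigr)_{1\le j\le n-k+1}\Bigr).
\]
It is an isomorphism. Indeed, by Lemma \ref{lem:gallery} the gallery gives the lines spanned by the $gv_j$. Unitriangularity fixes the scale of $gv_j$ for $j\le k$. The ratios $P_{[j-k+1,j]}/P_{[k]}$ then fix the scale successively for $j>k$. Finally $\det g=P_{[k]}^{-1}$, which determines $v$ up to $\SL(V)$.

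Regard the coordinates on $(\C^*)^{n-k+1}$ as additional frozen variables. By Theorem \ref{thm:weave}, we obtain a second cluster structure on $\C[\hGr(k,n)^\circ]$, in which every $T_\ww\times(\C^*)^{n-k+1}$ is a cluster torus. By Lemma \ref{lem:share}, it remains to show that one of these is the torus of the rectangles seed.

Consider the weave that absorbs the letters before $\Delta$ one at a time, from right to left. To absorb $s_i$, rewrite $\Delta$ by braid moves so that it begins with $s_i$, and apply $s_is_i\to s_i$. Let $F,F',F''$ be the three flags in this move and let $G$ be the last flag of the gallery. If $F=F''$, then $F$ is joined to $G$ by a gallery shorter than $\Delta$. If $F\ne F''$, then it is joined to $G$ by a reduced gallery for $w_0$. So the move is defined exactly when $F$ is opposite to $G$.

Hence $\Gamma(v)$ is generic for this weave exactly when all its flags up to the start of $\Delta$ are opposite to $G$. The subspaces in these flags are $\spn(v_j,\dots,v_{j+a-1})$ for $1\le a\le k-1$ and $1\le j\le n-k+1$. Since $G^{k-a}=\spn(v_{n-k+a+1},\dots,v_n)$, the condition is that all the coordinates \eqref{eq:rect} are nonzero.
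\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:forest}
If $D$ is a forest web for $\Gr(k,n)$ and $[D]\ne0$, then $[D]$ or $-[D]$ is a cluster monomial in $\C[\hGr(k,n)]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:scheme}, $[D]=\pm\Phi(v_{i_1},\dots,v_{i_m})$ with $i_1\le\dots\le i_m$. By \eqref{eq:lines}, this is the value of $\Phi$ on $\Gamma(v)$ for a weakly increasing sequence of marks. Let $\ww$ be the weave given by Proposition \ref{prop:weave}, and let $T_\Sigma$ be the corresponding cluster torus from Proposition \ref{prop:torus}.

This torus is dense and $[D]\ne0$, so alternative (b) holds. In particular $[D]$ has no zeros on $T_\Sigma$. For each prime $p$ there is a $\ww$-generic gallery over $\F_p$. It has the form $\Gamma(v)$ by Lemma \ref{lem:gallery}, and $[D](v)\ne0$ by (b). So $[D]$ is nonzero modulo $p$, and Lemma \ref{lem:sufficient} applies.
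\end{proof}

\begin{corollary}\label{cor:tree}
If $D$ is a tree web for $\Gr(k,n)$, then $[D]$ is, up to sign, a cluster or frozen variable. If tree webs $D_1,\dots,D_r$ can be superimposed without crossings, possibly sharing boundary vertices, then the corresponding variables are compatible.
\end{corollary}

\begin{proof}
The superposition is a forest web with invariant $\pm[D_1]\cdots[D_r]$, which is nonzero by Lemma \ref{lem:irreducible}. By the preceding proof, this product is nonzero modulo every prime and has no zeros on some $T_\Sigma$. The same is then true of each factor. By Lemma \ref{lem:sufficient}, each $[D_i]$ is, up to sign, a cluster monomial of $\Sigma$. Being irreducible, it is a single variable.
\end{proof}

\section{An arborizable web invariant need not be a cluster variable}

In this section $k=3$, and we prove the second theorem of the introduction. The example is a tree which winds twice around the disk. We first show that it equals a non-elliptic web. We then identify it with the middle coefficient of an indefinite binary quadratic form. The discriminant of that form yields a bounded nonconstant ratio, which Lemma \ref{lem:necessary} forbids.

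We write vectors and covectors in coordinates. The two kinds of internal vertex then become the cross product $\times$, and the pairing becomes the bilinear dot product. Write $\br{x,y,w}=(x\times y)\cdot w$ for the determinant. We will use the identity
\begin{equation}\label{eq:triple}
a\times(b\times c)=(a\cdot c)\,b-(a\cdot b)\,c
\end{equation}
and its two consequences
\begin{equation}\label{eq:two}
a\times\bigl(s\times(a\times x)\bigr)=-(a\cdot s)\,a\times x,\qquad (a\times x)\times(a\times y)=\br{a,x,y}\,a .
\end{equation}
Consider the alternating sequence of vectors and covectors
\[
a_1=v_2,\quad a_2=v_3\times v_4,\quad a_3=v_5,\quad a_4=v_6\times v_7,\quad a_5=v_8,\quad a_6=v_9\times v_{10}.
\]
Define a linear map $M\colon V\to V^*$ and a bilinear form $Q$ by
\[
Mx=a_5\times\bigl(a_4\times(a_3\times(a_2\times(a_1\times x)))\bigr),\qquad Q(x,y)=Mx\cdot y .
\]
Thus $Mv_2=0$, and $Mx\cdot v_8=0$ for all $x$. Finally, set
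\begin{equation}\label{eq:z}
u=a_6\times Mv_1,\qquad z=Q(u,v_1)=M(a_6\times Mv_1)\cdot v_1 .
\end{equation}
Note that $Q(v_1,u)=0$. The invariant $z$ is quadratic in each of $v_1,\dots,v_8$ and linear in each of $v_9,v_{10}$, so it has Pl\"ucker degree six.

\begin{theorem}\label{thm:counter}
Let $n\ge10$, and regard $z$ as an element of $\C[\hGr(3,n)]$.
\begin{enumerate}
\item Up to sign, $z$ is the invariant of a tree diagram and also the invariant of a non-elliptic web.
\item No scalar multiple of $z$ is a cluster monomial.
\item The polynomial $z$ is irreducible, and hence is an indecomposable web invariant.
\end{enumerate}
Statements \textup{(1)} and \textup{(2)} also hold for the element of $\C[\hGr(3,9)]$ obtained by setting $v_{10}=v_1$.
\end{theorem}

\subsection{The tree diagram corresponds to a non-elliptic web}
Let $W$ be the web in Figure \ref{fig:web}. It consists of the following parts.
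\begin{itemize}
\item A central hexagon $h_1\cdots h_6$.
\item A path $1,p_1,q_1,r_1,p_2,q_2,r_2,\dots,p_5,q_5,r_5,p_6,q_6,1$, which goes once around the hexagon from the boundary vertex $1$ back to itself, and six spokes $h_iq_i$.
\item For $(i,j)=(1,2),(3,5),(5,8)$, edges from $p_i$ and $r_i$ to the boundary vertex $j$.
\item For $(i,j)=(2,3),(4,6)$, a path $p_i,p_i',b_i,r_i',r_i$ and an edge $b_ic_i$. The boundary vertex $j$ is joined to $p_i'$ and $c_i$, and the boundary vertex $j+1$ is joined to $r_i'$ and $c_i$.
\item A vertex $c_6$ joined to $p_6$ and to the boundary vertices $9$ and $10$.
\end{itemize}
There are no multiple edges. The $32$ internal vertices span a graph with eight bounded faces, all hexagons, and with no $4$-cycles. So $W$ is non-elliptic. It remains planar and non-elliptic when the adjacent boundary vertices $10$ and $1$ are merged.

\begin{figure}[ht]
\centering
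\begin{tikzpicture}[scale=1.15,
 wv/.style={circle,draw,fill=white,inner sep=1.5pt},
 bv/.style={circle,draw,fill=black,inner sep=1.5pt},
 lb/.style={font=\scriptsize}]
\draw[gray] (0,0) circle (4);
\foreach \nn/\ang in {1/70,2/30,3/-16,4/-44,5/-90,6/-136,7/-164,8/150,9/122,10/102}{
 \node[bv] (v\nn) at (\ang:4) {}; \node at (\ang:4.3) {$\nn$};}
\foreach \nn/\ang/\ca/\cb in {1/30/wv/bv,2/-30/bv/wv,3/-90/wv/bv,4/-150/bv/wv,5/150/wv/bv,6/90/bv/wv}{
 \node[\ca] (h\nn) at (\ang:0.85) {};
 \node[\cb] (q\nn) at (\ang:1.55) {};
 \node[\ca] (p\nn) at ({\ang+18}:2.1) {};
 \draw (h\nn)--(q\nn)--(p\nn);
 \node[lb] at (\ang:0.55) {$h_{\nn}$};}
\foreach \nn/\ang/\ca in {1/30/wv,2/-30/bv,3/-90/wv,4/-150/bv,5/150/wv}{
 \node[\ca] (r\nn) at ({\ang-18}:2.1) {};
 \draw (q\nn)--(r\nn);
 \node[lb] at (\ang:1.85) {$q_{\nn}$};}
\draw (h1)--(h2)--(h3)--(h4)--(h5)--(h6)--(h1);
\draw (r1)--(p2) (r2)--(p3) (r3)--(p4) (r4)--(p5) (r5)--(p6);
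\draw (p1)--(v1)--(q6) (p1)--(v2)--(r1) (p3)--(v5)--(r3) (p5)--(v8)--(r5);
\foreach \nn/\ang/\ja/\jb in {2/-30/3/4,4/-150/6/7}{
 \node[wv] (pp\nn) at ({\ang+15}:2.85) {};
 \node[wv] (rr\nn) at ({\ang-15}:2.85) {};
 \node[bv] (b\nn) at (\ang:2.9) {};
 \node[wv] (c\nn) at (\ang:3.45) {};
 \draw (p\nn)--(pp\nn)--(b\nn)--(rr\nn)--(r\nn) (b\nn)--(c\nn);
 \draw (pp\nn)--(v\ja)--(c\nn)--(v\jb)--(rr\nn);
 \node[lb] at (\ang:2.62) {$b_{\nn}$};
 \node[lb] at (\ang:3.76) {$c_{\nn}$};
 \node[lb] at ({\ang+21}:2.95) {$p'_{\nn}$};
 \node[lb] at ({\ang-21}:2.95) {$r'_{\nn}$};}
\node[wv] (c6) at (112:3.1) {};
\draw (p6)--(c6) (v9)--(c6)--(v10);
\node[lb] at (106:3.05) {$c_6$};
\node[lb] at (100:2.2) {$p_6$};
\node[lb] at (79:1.52) {$q_6$};
\node[lb] at (56:2.0) {$p_1$};
\node[lb] at (6:2.35) {$r_1$};
\end{tikzpicture}
\caption{The non-elliptic web $W$ for $\Gr(3,10)$.}
\label{fig:web}
\end{figure}

\begin{lemma}\label{lem:web}
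We have $[W]=\pm z$.
\end{lemma}

\begin{proof}
First let $(i,j)=(2,3)$ or $(4,6)$. Evaluate the vertices $p_i',b_i,r_i',c_i$ on vectors $x$ and $y$ coming from $p_i$ and $r_i$. By \eqref{eq:triple} and $a_i\cdot v_j=0$, the result is, up to sign,
\[
\bigl(a_i\times(v_j\times x)\bigr)\cdot(v_{j+1}\times y)=(a_i\cdot x)\,\br{v_j,v_{j+1},y}=(a_i\cdot x)(a_i\cdot y).
\]
Thus, for every $i\le5$, each of $p_i$ and $r_i$ receives a copy of $a_i$.

Next, apply the first identity of \eqref{eq:two}, with $s$ the input from the spoke. It shows that the vertices $p_i,q_i,r_i$ send an input $x$ along the outer path to $\pm a_i\times x$, and attach $a_i$ to $h_i$. Up to sign, the outer path therefore delivers $Mv_1$ to $p_6$, then $u$ to $q_6$, and then $u\times v_1$ to $h_6$.

Only the hexagon remains, with inputs $a_1,\dots,a_5,u\times v_1$. Its value is, up to sign, the trace of
\[
x\longmapsto(u\times v_1)\times Mx=Q(x,u)\,v_1-Q(x,v_1)\,u .
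\]
This trace is $Q(v_1,u)-Q(u,v_1)=-z$.
\end{proof}

\subsection{The square of $z$ bounds another invariant}
Applying the second identity of \eqref{eq:two} five times gives
\begin{equation}\label{eq:det}
Mx\times My=\kappa\,\br{v_2,x,y}\,v_8,\qquad \kappa=\prod_{i=1}^4(a_i\cdot a_{i+1})=P_{234}P_{345}P_{567}P_{678}.
\end{equation}
Take $x=v_1$ and $y=u$, and pair both sides with $v_1\times u$. Since $Q(v_1,u)=0$, we obtain the invariant
\begin{equation}\label{eq:phi}
\phi:=Q(v_1,v_1)\,Q(u,u)=\kappa\,\alpha\,\gamma,\qquad\text{where }\alpha=\br{v_1,v_2,u},\quad\gamma=\br{v_1,v_8,u}.
\end{equation}

Call a sequence in $\R^3$ \emph{positive} if $\br{y_h,y_i,y_j}>0$ whenever $h<i<j$. Subsequences and cyclic rotations of a positive sequence are positive.

\begin{lemma}\label{lem:convex}
Let $(y_1,\dots,y_N)$ be positive with $N\ge5$, and let $y=(y_3\times y_4)\times(y_2\times y_1)$. Then $(y_1,y,y_4,\dots,y_N)$ is positive, and $y_1\times y$ is a positive multiple of $y_1\times y_2$.
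\end{lemma}

\begin{proof}
By \eqref{eq:triple},
\[
y=\br{y_1,y_3,y_4}\,y_2-\br{y_2,y_3,y_4}\,y_1=\br{y_1,y_2,y_4}\,y_3-\br{y_1,y_2,y_3}\,y_4 .
\]
The first expression gives the last claim, and hence $\br{y_1,y,y_j}>0$ for $j\ge4$. The second gives $\br{y,y_4,y_j}>0$ for $j>4$. For $4<i<j$, use the Pl\"ucker relation
\[
\br{y,y_i,y_j}\br{y_1,y_4,y_j}=\br{y_1,y,y_j}\br{y_4,y_i,y_j}+\br{y_1,y_i,y_j}\br{y,y_4,y_j}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:inequality}
Suppose that $(v_1,\dots,v_{10})$ is positive, or that $(v_1,\dots,v_9)$ is positive and $v_{10}=v_1$. Then $Q(v_8,v_2)<0$ and $0<4\phi<z^2$.
\end{proposition}

\begin{proof}
For a vector $x$, put $x'=a_2\times(v_2\times x)$ and $x''=a_4\times(v_5\times x')$, so that $Mx=v_8\times x''$. Apply Lemma \ref{lem:convex} three times, rotating and deleting entries as needed. It shows in turn that the sequences
\[
(v_1,v_1',v_5,v_6,\dots,v_{10}),\qquad(v_1,v_1',v_1'',v_8,v_9,v_{10}),\qquad(v_1,v_1',v_1'',u)
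\]
are positive. If $v_{10}=v_1$, omit the entry $v_{10}$ throughout.

Since $v_1\times v_1'$ is a positive multiple of $v_1\times v_2$, the third sequence gives $\alpha>0$. We have $u=(a_6\cdot v_1'')v_8-(a_6\cdot v_8)v_1''$, so the second sequence gives
\[
\gamma=(a_6\cdot v_8)\,\br{v_1,v_1'',v_8}>0,\qquad Q(v_1,v_1)=-\br{v_1,v_1'',v_8}<0 .
\]
As $\kappa>0$, equation \eqref{eq:phi} shows that $\phi>0$.

Starting instead from $(v_8,v_2,\dots,v_7)$ and applying Lemma \ref{lem:convex} twice, we find that $\br{v_8,v_8',v_8''}>0$ and that $v_8\times v_8'$ is a positive multiple of $v_8\times v_2$. Hence $Q(v_8,v_2)=-\br{v_8,v_2,v_8''}<0$.

Now let $y=\gamma v_2-\alpha v_8$. Then $\br{v_1,y,u}=0$, so $y$ lies in the plane spanned by the independent vectors $v_1$ and $u$. Since $Mv_2=0$ and $Mv_8\cdot v_8=0$, we have
\[
Q(y,y)=-\alpha\gamma\,Q(v_8,v_2)>0.
\]
The real quadratic form
\[
Q(sv_1+tu,\,sv_1+tu)=Q(v_1,v_1)\,s^2+z\,st+Q(u,u)\,t^2
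\]
therefore takes both signs. Its discriminant $z^2-4\phi$ is positive.
\end{proof}

\subsection{Proof of the counterexample theorem}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(1) Writing out both copies of $M$ in \eqref{eq:z} expresses $z$ by nested cross products and one dot product. This is a tree diagram. The non-elliptic web is given by Lemma \ref{lem:web}.

(2) Let $e_1,e_2,e_3$ be the standard basis, and consider the point
\begin{equation}\label{eq:point}
v_2=v_3=e_1,\quad v_4=v_5=v_6=e_2,\quad v_7=v_8=v_9=e_3,\quad v_1=v_{10}=e_1+e_3 .
\end{equation}
Here $(a_1,\dots,a_6)=(e_1,e_3,e_2,e_1,e_3,e_2)$, so $Mx=-(e_3\cdot x)e_1$, $u=e_3$ and $z=-1$. All four factors of $\kappa$ vanish at this point, and so does $\phi$.

Suppose that a scalar multiple of $z$ is a cluster monomial. Then so is its square. By Proposition \ref{prop:inequality}, we have $0<\phi/z^2<1/4$ on the positive Grassmannian. By Lemma \ref{lem:necessary}, $\phi=cz^2$ for a constant $c>0$. This is false at the point \eqref{eq:point}. That point has $v_{10}=v_1$, so the arguments for (1) and (2) also cover $n=9$.

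(3) We have $z=\br{v_9,v_{10},w}$, where $w=Mv_1\times M^{\mathsf T}v_1$ depends only on $v_1,\dots,v_8$. As a bilinear form in $v_9$ and $v_{10}$, this has rank $2$, so it is not a product of two linear forms. If $z$ were reducible, the coordinates of $w$ would therefore have a common factor, and $w$ would vanish on an irreducible hypersurface $H\subset V^8$.

The four factors of $\kappa$ are irreducible, and by \eqref{eq:point} none of them divides $z$. So $\kappa\ne0$ at a general point of $H$. At such a point $v_1,v_2,v_8$ are also pairwise independent, since dependence of two vectors has codimension $2$. By \eqref{eq:det}, $M$ has rank $2$ there, with $\ker M=\spn(v_2)$ and $\ker M^{\mathsf T}=\spn(v_8)$.

Thus $Mv_1$ and $M^{\mathsf T}v_1$ are nonzero and proportional. The first vanishes on $v_8$ and the second on $v_2$, so both vanish on $v_8$ and on $v_2$. This gives
\[
Mv_8\cdot v_1=0,\qquad M^{\mathsf T}v_2\cdot v_1=0,
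\]
two nonzero linear conditions on $v_1$ whose coefficients depend only on $v_2,\dots,v_8$. They are independent unless $Q(v_8,v_2)=0$, because $M^{\mathsf T}v_2\cdot v_2=0$ while $Mv_8\cdot v_2=Q(v_8,v_2)$. The equation $Q(v_8,v_2)=0$ involves only $v_2,\dots,v_8$, and it is nontrivial by Proposition \ref{prop:inequality}. In either case $H$ has codimension at least $2$, a contradiction.
\end{proof}

\begin{remark}\label{rem:algorithm}
The first two simplifications in the proof of Lemma \ref{lem:web} are arborizing steps in the sense of \cite[Section 10]{FP16}. They leave a diagram with one cycle, a type of diagram studied in \cite{Lam16}. An arborizing step requires two identical subtrees joined by a path of four edges, and in this diagram identical subtrees are at distance at least six. So the arborization algorithm stops here. The hexagon is opened only by the identity $Q(v_1,u)=0$, which holds because the hexagon and the outer path compute the same map $M$.

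Theorem \ref{thm:counter} is therefore consistent with the variant of the conjecture in which the forest must be the output of the algorithm; see \cite[Conjecture 10.6]{FP16} and \cite[Section 9]{FrP21}. It shows that this variant is not equivalent to the existence of a forest diagram. We also do not know whether there is an indecomposable counterexample for $n=9$.
\end{remark}

\end{document}
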